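# Non-selfadjoint perturbations of selfadjoint operators in 2 dimensions: the optimal parameter range at a branching level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hitrik and Sjöstrand described the eigenvalues of an analytic non-selfadjoint perturbation, of strength $\epsilon$, of a two-dimensional semiclassical operator with periodic flow, near a saddle value of the averaged perturbation. They assumed that $h^2\ll\epsilon\ll h^{1/2}$ and that the subprincipal symbol vanishes. We replace the upper bound by $\epsilon\le 1/(C\ln(1/h))$, and remove the subprincipal assumption when $\epsilon\gg h$. A singular Bohr–Sommerfeld rule gives all eigenvalues near the level, with multiplicities, up to an error $e^{-c/(\epsilon+h)}$. An example shows that the logarithmic bound is optimal, up to the constant, for a description of individual eigenvalues by such a rule.

**Contents.** 1. Introduction. 2. Reduction to a one-dimensional system. 3. The transition matrix and the quantization function. 4. Transport along the loops. 5. The coupled system at the branching point. 6. The global Grushin problem. 7. An example beyond the logarithmic range. A. Proof of Proposition 2.1.

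## 1. Introduction

In [HS1, HS2, HS3], Hitrik and Sjöstrand studied small non-selfadjoint perturbations of two-dimensional semiclassical operators with periodic classical flow. The spectrum is governed by the level sets of the flow average of the perturbation. Regular and extreme levels were treated in [HS1] for $\epsilon$ up to any positive power of $h$, and regular levels in [Sj2] up to a fixed $\epsilon$. For a level containing a saddle point, [HS3] requires $\epsilon\ll h^{1/2}$ and a vanishing subprincipal symbol, and draws attention to both restrictions. Here we find the true upper limit for $\epsilon$.

We use the setting of [HS3]. Let $M$ be $\mathbf R^2$ or a compact real-analytic surface. In the first case, $P_\epsilon$ is the Weyl quantization of a symbol $\sim\sum h^jp_{j,\epsilon}$ that is holomorphic and $O(m)$ in a tube around $\mathbf R^4$. Here $m\ge1$ is an order function, and $|p_{0,\epsilon}|\ge m/C$ near infinity. In the second case, $P_\epsilon$ is an $h$-differential operator, elliptic for large $\xi$, whose coefficients are holomorphic near $M$ and have expansions in $h$. The dependence on $\epsilon$ is smooth, and $P_0$ is formally selfadjoint.

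Write $p_{0,\epsilon}=p+i\epsilon q+O(\epsilon^2)$, and let $\langle q\rangle$ be the average of $q$ along the $H_p$-flow. We assume:

- **(H1)** $p^{-1}(0)$ is connected and $dp\neq0$ there. For small $E$ the flow is periodic on $p^{-1}(E)$, with a period $T(E)>0$ analytic in $E$.
- **(H2)** $\operatorname{Im}\langle q\rangle$ is an analytic function of $p$ and $\operatorname{Re}\langle q\rangle$.
- **(H3)** $\Lambda=\{p=0,\ \operatorname{Re}\langle q\rangle=F_0\}$ is connected, and its orbits have minimal period $T(0)$.
- **(H4)** On the space of orbits in $p^{-1}(0)$, the function $\operatorname{Re}\langle q\rangle$ has exactly one critical point at the level $F_0$, a non-degenerate saddle.

The orbits in $\Lambda$ then form a figure eight. After subtracting a constant multiple of $\epsilon$ from $P_\epsilon$, we have $\langle q\rangle=0$ on $\Lambda$. Put

$$\alpha=\begin{cases}\epsilon+h^2/\epsilon&\text{if the subprincipal symbol of }P_0\text{ vanishes},\\ \epsilon+h/\epsilon&\text{otherwise},\end{cases}$$

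so that $h\le\alpha$, and let $\mathcal R_C=\{|\operatorname{Re}z|<1/C,\ |\operatorname{Im}z|<\epsilon/C\}$.

Let $g$ be the increasing function with $g(0)=0$ for which $g^{-1}\circ p$ has period $2\pi$. Put $\tau_k=hk-\frac{S_0}{2\pi}-\frac{k_0h}4$, where $S_0$ and $k_0$ are the action and the Maslov index of the closed orbits. In Section 2 we introduce the quantum normal form $K$ at the saddle and the regularized actions $S_1,S_2$ of the two loops. They are holomorphic in $(\tau,\mu)$, and for a large constant $C_0$,

$$|K-K^0|+|S_1-S_1^0|+|S_2-S_2^0|\le C_0\alpha\qquad\text{for }|\tau|,|\mu|<1/C_0.\tag{1.1}$$

The classical quantities $K^0,S_j^0$ do not depend on $h,\epsilon$. The $S_j^0$ are real for real arguments, $K^0(0,0)=0$, and $\operatorname{Re}\partial_\mu K^0(0,0)\ne0$. Define

$$\gamma_\pm(\mu)=\frac{\sqrt{2\pi}\,h^{\pm i\mu/h}}{\Gamma(\frac12\mp i\mu/h)},\qquad F=\gamma_++e^{\frac{\pi\mu}{2h}}\big(e^{\frac ihS_1}+e^{\frac ihS_2}\big)+\gamma_-e^{\frac ih(S_1+S_2)},\tag{1.2}$$

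$$\mathcal Z=\{g(\tau_k)+i\epsilon K(\tau_k,\mu):\ F(\tau_k,\mu)=0,\ |\tau_k|,|\mu|<1/C_0\}.\tag{1.3}$$

Up to normalization, $F$ is the quantization function of [HS3, Section 6]. Points of $\mathcal Z$ are counted with the multiplicities of the zeros, and eigenvalues with their algebraic multiplicities.

**Theorem 1.1.** *Assume (H1)–(H4). There are $c,C>0$ such that the following holds whenever*

$$\alpha\le\frac1C,\qquad 0<\epsilon\le\frac1{C\ln(1/h)}.$$

*There is a bijection between a part of the spectrum of $P_\epsilon$ and a part of $\mathcal Z$ which moves no point by more than $e^{-c/(\epsilon+h)}$. These parts contain all the eigenvalues and all the points of $\mathcal Z$ in $\mathcal R_C$.*

The error is below any given power of $h$ if $C$ is increased, and is $O(h^\infty)$ when $\epsilon\ln(1/h)\to0$. The three Bohr–Sommerfeld families of [HS3, Theorem 1.1], and the bound on the number of eigenvalues in its exceptional boxes, follow in this larger range; see the remark after Lemma 3.1. Theorem 1.1 also gives each eigenvalue inside those boxes.

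One would like to take $\epsilon$ small and fixed, as at regular levels. This is impossible. On $T^*\mathbf R^2$, put $z_j=x_j+i\xi_j$ and

$$y_1+iy_2=z_1\bar z_2,\quad y_3=\tfrac12(|z_1|^2-|z_2|^2),\quad p=\tfrac12(|z_1|^2+|z_2|^2)-1,\quad q=\frac{y_1^2+y_3-1}{p+2}.$$

**Theorem 1.2.** *The operator $P_\epsilon=(p+i\epsilon q+\lambda\epsilon^2x_1)^w$ satisfies (H1)–(H4), and the subprincipal symbol of $P_0$ vanishes. For almost every $\lambda\in[0,1]$ and every large $C_0$, there are $A>0$ and a sequence $\epsilon_n\to0$ with the following property. Let $\epsilon=\epsilon_n$ and $h\le e^{-A/\epsilon}$. Define $\mathcal Z$ using any holomorphic $K,S_1,S_2$ satisfying (1.1). Then $P_\epsilon$ has an eigenvalue in $\mathcal R_{C_0}$ at distance at least $\epsilon h/A$ from $\mathcal Z$.*

Thus the rule fails, by a fixed fraction of the eigenvalue spacing, already for $\epsilon=A/\ln(1/h)$. We make no claim about coarser descriptions of the spectrum beyond that threshold.

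The restrictions in [HS3] come from comparing the averaging remainder $e^{-c/(\epsilon+h)}$ with the bound $e^{C\alpha/h}$ for the one-dimensional solution operators. We avoid this comparison. To each Fourier mode of a solution we attach four amplitudes, one on each arm of the saddle. We show that the remainder produces, on each arm, errors that are small relative to the amplitudes *on that same arm*. The four arms may therefore be given exponentially different weights. A monotonicity argument then finds one set of weights that removes the exponential growth for all modes at once.

Singular Bohr–Sommerfeld rules for selfadjoint operators go back to [HeS, CP], among others. In one dimension, non-selfadjoint rules for perturbations of fixed size are known at regular levels [Ro, DL] and near elliptic critical values [Re]. The coupling of Fourier modes does not arise there. The complex tori in Section 7 are those of [MS, Sj2].

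## 2. Reduction to a one-dimensional system

*Conventions.* We prove Theorem 1.1 by arguing along sequences of parameters $(h,\epsilon,z_0,d)$ such that

$$\alpha\to0,\quad \operatorname{Re}z_0\to0,\quad \frac{\operatorname{Im}z_0}\epsilon\to0,\quad 0<d=O(h^\infty),\quad(\epsilon+h)\ln d\to0.\tag{2.1}$$

In particular $\epsilon\ln(1/h)\to0$. The spectral parameter satisfies $|z-z_0|\le d$. An estimate proved for every sequence of auxiliary parameters (points $z$, indices, unit vectors) is uniform in them, since we may select the worst values.

A quantity is *moderate* if it is at most $e^{o(1)/h}$, and *negligible* if it is $O(e^{-c/h})$ for some $c>0$. We write $\equiv$ for equality modulo negligible terms. For functions this is understood microlocally, after an FBI transform, and the *microsupport* of $u$ is the complement of the set where $u\equiv0$. The letter $\delta$ denotes $e^{-c/(\epsilon+h)}$, where $c>0$ may decrease from line to line. By (2.1), $\delta$ absorbs negligible terms and fixed powers of $1/h$, $1/\epsilon$ and $1/d$.

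We use the standard analytic microlocal calculus [Sj1]: composition, elliptic parametrices, Egorov's theorem, stationary phase and WKB constructions, all with negligible errors. Symbols are bounded holomorphic functions on fixed complex domains. They may be matrices of any size, with bounds in operator norm. The canonical transformations of our Fourier integral operators tend to real ones, so these operators preserve moderate and negligible functions.

*Averaging.* By [HS3, Section 2] and [HS1, Section 2], a neighborhood of $\Lambda$ has real-analytic symplectic coordinates $(t,\tau,x,\xi)\in T^*S^1\times\mathbf R^2$ with $p=g(\tau)$. An analytic Fourier integral operator conjugates $P_\epsilon$ to an operator on Floquet periodic functions, with symbol

$$g(\tau)+v,\qquad v=i\epsilon q+O(\epsilon\alpha).\tag{2.2}$$

**Proposition 2.1.** *For $\alpha$ small, conjugation by an analytic Fourier integral operator, whose canonical transformation is $O(\epsilon)$-close to the identity, reduces (2.2) to*

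$$g(\tau)+i\epsilon Q(\tau,x,\xi)+R,\qquad Q=\langle q\rangle+O(\alpha),\quad R=O(e^{-c/(\epsilon+h)}).$$

When $\epsilon$ is below a power of $h$, this is [HS3, Proposition 3.3]. Its classical counterpart is due to Neishtadt [Ne]. We give a proof in Appendix A.

Expand $u=\sum u_k(x)e^{i\tau_kt/h}$. If the microsupport lies in $\{\tau=0\}$, we may keep only the indices in $\mathcal K=\{k:|\tau_k|\le\tau_*\}$, for any small fixed $\tau_*>0$. By analyticity in $t$, the remainder becomes a matrix of one-dimensional operators whose symbols satisfy

$$|R_{kl}|\le\delta e^{-\theta|k-l|}$$

with a fixed $\theta>0$. We call such matrix symbols *small*. Since $\#\mathcal K=O(1/h)$, they form an algebra, and the identity plus a small symbol has a parametrix of the same form.

**Proposition 2.2.** *If $u$ is moderate and $(P_\epsilon-z)u$ is microsupported in $\Lambda$, then so is $u$.*

*Proof.* Outside $p^{-1}(0)$, including at infinity, this is ellipticity. Consider a closed orbit in $p^{-1}(0)\setminus\Lambda$, on which $\langle q\rangle=q_0$ with $\operatorname{Re}q_0\ne0$. The reduction above applies near it [HS1, Proposition 3.1], after passing to a finite covering if its minimal period is less than $T(0)$. The operator becomes

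$$\operatorname{diag}\big(g(\tau_k)+i\epsilon q_0-z\big)+\epsilon\mathbf A.$$

The diagonal entries have modulus at least $\epsilon|\operatorname{Re}q_0|/2$. If $\tau_*$ and the complex neighborhood are small, the symbol of $\mathbf A$ has norm at most $|\operatorname{Re}q_0|/4$. After division by the diagonal part the system is elliptic, so $u\equiv0$ near the orbit. ∎

*Charts.* Let $I=\frac12(xhD_x+hD_xx)$. We use the normal form of [HeS] and [HS3, Propositions 6.1 and 6.2]. It gives an elliptic analytic Fourier integral operator, holomorphic in $\tau$, that conjugates $Q$ near the saddle to $K(\tau,I)$, modulo a negligible error. Its canonical transformation is $O(\alpha)$-close to a real one, and $K=K^0+O(\alpha)$. We call this the *vertex chart*.

After a rotation by $\pi/2$ if necessary, loop 1 leaves the origin along $x>0$ and returns along $\xi>0$. Loop 2 uses the negative half axes. Fix a small $r>0$. The outgoing and incoming *arm charts* of loop $j$, labelled $(j,+)$ and $(j,-)$, are

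$$u\mapsto|x|^{1/2}u(x),\ \ |x|=re^{s},\qquad\text{and}\qquad u\mapsto|\xi|^{1/2}\mathcal F_hu(\xi),\ \ |\xi|=re^{-s},$$

where $\mathcal F_h$ is the unitary semiclassical Fourier transform. In each of them $I=hD_s$.

The solutions $e^{i\mu s/h}$ of $(Q-K(\tau,\mu))u\equiv0$ on an outgoing arm continue along the loop as WKB solutions. They are the kernel of a Fourier integral operator extending the outgoing chart to an *edge chart*, in which $Q=K(\tau,hD_s)$. They reach the incoming chart as $\ell_j(\tau,\mu)e^{i\mu s/h}$, Floquet factors included. We define $S_j$ by

$$\ell_j=-\exp\Big(\frac ih(S_j-2\mu\ln r)-\frac{i\pi}4\Big),\tag{2.3}$$

absorbing the logarithm of the WKB amplitude into $S_j$. Then $S_j$ is independent of $r$ and satisfies (1.1). The change from the edge chart to the incoming chart is the multiplier $\ell_j(\tau,hD_s)$. The classical travel time from $|x|=r$ to $|\xi|=r$ is

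$$T_j=\partial_\mu S_j^0(0,0)-2\ln r,$$

which we may assume exceeds 4. We use the edge chart near $-2\le s\le T_j+2$.

In all the $s$-charts we convolve functions with $(2\pi h)^{-1/2}e^{-s^2/2h}$. This FBI transform commutes with $hD_s$ and makes our functions holomorphic in $s$. Their value at a real point $s$ is determined, modulo negligible terms, by the microlocal germ at $(s,0)$.

*The system.* Put $w_k=(z-g(\tau_k))/(i\epsilon)$ and fix a small $\eta>0$. If $|w_k(z_0)|\le\eta$, define $\mu_k(z)$ by $K(\tau_k,\mu_k)=w_k$. Otherwise put $\mu_k=i$. In both cases

$$K(\tau_k,\iota)-w_k=e_k(\iota)(\iota-\mu_k),$$

with $1/e_k$ uniformly bounded near $\iota=0$. The constants are chosen in the order $\eta,r,\tau_*$. For two indices of the first kind,

$$\mu_k-\mu_l=\frac{(k-l)h}\epsilon\Big(\frac{ig'(0)}{\partial_\mu K^0(0,0)}+O(\eta)+o(1)\Big).$$

Together with $\operatorname{Re}w_k\to0$, this gives for all indices

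$$|\mu_k-\mu_l|\le C|\operatorname{Im}(\mu_k-\mu_l)|,\qquad|\mu_k|\le C|\operatorname{Im}\mu_k|+o(1).\tag{2.4}$$

With $\tau=hD_t$, our charts are Fourier integral operators in two variables, so $R$ remains small. In each of them we have arrived at

$$P_\epsilon-z\equiv i\epsilon\,\mathbf E\,(I-\boldsymbol\mu+\mathbf R),\qquad\mathbf E=\operatorname{diag}e_k(I),\quad\boldsymbol\mu=\operatorname{diag}\mu_k,\tag{2.5}$$

where $\mathbf R$ is small and holomorphic in $z$. We denote the standard basis of $\mathbf C^{\mathcal K}$ by $\mathbf e_k$.

## 3. The transition matrix and the quantization function

The tempered solutions of $(I-\mu)u=0$ form a two-dimensional space. In the arm charts they equal $c^{j,\pm}e^{i\mu s/h}$, and the vectors $c=(c^+,c^-)$ fill a plane $V(\mu)\subset\mathbf C^4$. By [HS3, Sections 4 and 11], when $\gamma_+\neq0$ this plane is given by

$$c^+=\mathcal Sc^-,\qquad\mathcal S=\frac{r^{2i\mu/h}}{\gamma_+}\begin{pmatrix}E&E^{-1}\\E^{-1}&E\end{pmatrix},\qquad E=e^{\frac{\pi\mu}{2h}+\frac{i\pi}4}.$$

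Put $\ell=\operatorname{diag}(\ell_1,\ell_2)$. The reflection formula $\gamma_+\gamma_-=2\cosh(\pi\mu/h)$ gives

$$\gamma_+\det\mathcal S=ir^{4i\mu/h}\gamma_-,\qquad F=\gamma_+\det(1-\ell\mathcal S).\tag{3.1}$$

Let $\mathbf p(\mu)$ be $\gamma_+$ times the exterior product of the two vectors in $V(\mu)$ with $c^-=(1,0)$ and $c^-=(0,1)$. Up to sign its coordinates are $\gamma_+$, $\gamma_+\mathcal S_{ij}$ and $\gamma_+\det\mathcal S$. It is therefore entire and never zero, and it represents $V(\mu)$ for every $\mu$. For any Hermitian norm,

$$|\mathbf p\wedge c|=|\mathbf p|\operatorname{dist}(c,V).\tag{3.2}$$

Write $\mu=a+ib$, $a_-=\max(-a,0)$, and

$$L=\int_0^b\ln\frac1{|a+iy|}\,dy,\qquad\phi=\frac\pi2|a|+L.$$

Then $|\partial_aL|\le\pi/2$. Stirling's formula gives

$$|\gamma_\pm|\asymp e^{(\frac\pi2|a|\pm L)/h}\qquad\text{for }\pm b\ge-h/4.\tag{3.3}$$

By the reflection formula, (3.3) holds in the rest of the plane with the extra factor $\min(1,\operatorname{dist}(\mu/h,i\mathbf Z+\frac i2))$. Put

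$$f_1=-L-2b\ln r-\pi a_-,\qquad f_2=-L-2b\ln r+\pi a_-,\qquad\lambda_j=-h\ln|\ell_j|,$$

and for $\beta\in\mathbf R^2$,

$$\Psi(\beta)=\max(0,\ f_1-\beta_1,\ f_1-\beta_2,\ f_1+f_2-\beta_1-\beta_2).\tag{3.4}$$

The four terms of $F$ are $O(\mathfrak m)$, where $\mathfrak m=e^{(\phi+\Psi(\lambda_1,\lambda_2))/h}$. With $Y_j=e^{\pi\mu/2h+iS_j/h}/\gamma_+$ we have

$$F/\gamma_+=1+Y_1+Y_2+fY_1Y_2,\qquad f=1+e^{-2\pi\mu/h}.\tag{3.5}$$

The next two lemmas hold for $\alpha,|\tau|,|\mu|$ small and $\tau$ real. We prove them for $b\ge0$. For $b\le0$, divide $F$ by its last term, which gives (3.5) with $Y_j$ replaced by $e^{\pi\mu/2h-iS_j/h}/\gamma_-$.

**Lemma 3.1.** *The zeros of $F(\tau,\cdot)$ satisfy $|b|\ln(1/|\mu|)\le|L|\le C\alpha$.*

*Proof.* We have $\operatorname{Im}S_j=O(\alpha+b)$. By (3.3), the term 1 dominates in (3.5) unless $L\le C(\alpha+b)$. Since $L\ge b\ln(1/|\mu|)$, the term $Cb$ can be absorbed. ∎

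*Remark.* The structure described in [HS3, Theorem 1.1] now follows as in Section 10 of that paper. Let $C_1$ be large. Jensen's formula, centered at $iC_1\alpha$, shows that there are $O(h^{-1}\alpha\ln(1/\alpha))$ zeros with $|a|\le C_1\alpha$. Where $|L|\le C\alpha$, the function (3.5) equals, modulo $O(e^{-|a|/h})$,

$$(1+Y_1)(1+Y_2)\ \text{ for }a\ge C_1\alpha,\qquad1+fY_1Y_2\ \text{ for }a\le-C_1\alpha.$$

By Rouché's theorem, the zeros in these two regions lie within $O(e^{-|a|/Ch}h/\ln(1/|\mu|))$ of the solutions of, respectively,

$$S_j-\mu\ln\mu+\mu+O(h^2/\mu)\in2\pi h(\mathbf Z+\tfrac12),\qquad j=1,2,$$

$$S_1+S_2-2\mu\ln(-\mu)+2\mu+O(h^2/\mu)\in2\pi h(\mathbf Z+\tfrac12).\tag{3.6}$$

The remainders are those of Stirling's series.

**Lemma 3.2.** *Let $N=\ln(1/(h+|\mu|))$. The number of zeros of $F(\tau,\cdot)$ within distance $h/2N$ of $\mu$ is bounded. If $\rho$ is the distance from $\mu$ to the zeros, then*

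$$|F(\tau,\mu)|\ge\frac{\mathfrak m}{CN}\min(1,\rho/h)^3.$$

*Proof.* Let $|\zeta|\le1$. Stirling's formula for $\Gamma'/\Gamma$ gives $h\partial_\mu\ln Y_j=iN+O(1)$. Hence

$$Y_j(\mu+h\zeta/N)=Y_j(\mu)e^{i\zeta}(1+O(1/N)),\qquad f(\mu+h\zeta/N)=f(\mu)+\tfrac hNf'(\mu)(\zeta+O(1/N)).$$

At the point $\mu$, put

$$\mathfrak m'=\max\Big(1,\ |Y_1+Y_2|,\ \big(|f|+\tfrac hN|f'|\big)|Y_1Y_2|\Big).$$

We have $|f|+\frac hN|f'|\ge e^{2\pi a_-/h}/CN$. It follows that $|Y_1Y_2|\le CN\mathfrak m'$, and then

$$|Y_j|\le|Y_1+Y_2|+|Y_1Y_2|^{1/2}\le C\sqrt N\,\mathfrak m',\qquad \mathfrak m\le CN|\gamma_+|\mathfrak m'.$$

Consequently, at $\mu+h\zeta/N$,

$$\frac F{\gamma_+\mathfrak m'}=c_0+c_1e^{i\zeta}+(c_2+c_3\zeta)e^{2i\zeta}+O(N^{-1/2}),\qquad\max|c_i|\asymp1.$$

These exponential polynomials form a compact family of non-zero solutions of a fourth order differential equation. Their zeros thus have multiplicity at most 3. Both assertions follow by compactness and Hurwitz's theorem. ∎

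*Weights.* On $\mathbf C^4$ we use the norms

$$|c|_\beta^2=\sum_{j=1}^2\big(e^{-\beta_j/h}|c^{j,+}|^2+e^{\beta_j/h}|c^{j,-}|^2\big).$$

The coordinates $\gamma_+$, $\gamma_+\mathcal S_{jj}$ and $\gamma_+\det\mathcal S$ of $\mathbf p$ are bounded by $Ce^{\phi/h}$ times $1$, $e^{f_1/h}$ and $e^{(f_1+f_2)/h}$. The remaining two are bounded by the geometric mean of the first and last bounds. Therefore

$$|\mathbf p|_\beta\le C\exp\frac1h\Big(\phi+\Psi(\beta)+\frac{\beta_1+\beta_2}2\Big).\tag{3.7}$$

The reverse inequality holds up to the factor stated after (3.3). For $\beta=0$ it holds without that factor. Indeed, the maximum in (3.4) is then the first entry for $b\ge0$ and the last one for $b\le0$.

Now consider the curve $g(\tau)+i\epsilon K(\tau,\mu)=z_0$, $\tau\in\mathbf R$, which carries the points $(\tau_k,\mu_k(z_0))$. As in (2.4), it can be parametrized by $b$ in a small fixed interval, with $da/db=O(1)$ and $d\tau/db=O(\epsilon)$. At $b=0$ we have $a=a_0=o(1)$.

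**Lemma 3.3.** *There is $\beta=o(1)$, independent of $b$, such that along this curve*

$$\Psi(\beta)+\sum_j\max(\beta_j-\lambda_j,0)=\Psi(\lambda_1,\lambda_2).$$

*Proof.* The argument is an instance of the monotonicity of maximizers of supermodular functions [To]. Label the entries of (3.4) by $J=\emptyset,\{1\},\{2\},\{1,2\}$. It suffices to find, for each $b$, a maximal entry $J$ of $\Psi(\beta)$ with $\lambda_j\le\beta_j$ for $j\in J$ and $\lambda_j\ge\beta_j$ for $j\notin J$.

Along the curve,

$$\frac{d\lambda_j}{db}=T_j+O(|\mu|)+o(1)>0,\qquad\frac{df_j}{db}=-\ln\frac{r^2}{|\mu|}+O(1)\le-1.\tag{3.8}$$

All four functions are $o(1)$ at $b=0$, and $f_1\le f_2$. Let $b_*=o(1)$ solve $f_1+f_2=\lambda_1+\lambda_2$.

Suppose first that $f_1\le\min\lambda_j$ at $b_*$. Then $f_2\ge\max\lambda_j$ there. Take $\beta_j=\lambda_j(b_*)$. By (3.8), $J=\emptyset$ works for $b\ge b_*$ and $J=\{1,2\}$ works for $b\le b_*$.

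Otherwise we may assume that $f_1>\lambda_1$ at $b_*$, so that $f_2<\lambda_2$ there. Let $b_j=o(1)$ solve $f_j=\lambda_j$, and take $\beta_j=\lambda_j(b_j)$. Then $b_2<b_*<b_1$ and $\beta_1=f_1(b_1)\le f_2(b_2)=\beta_2$. The entry $\{2\}$ therefore never exceeds the entry $\{1\}$. By (3.8) we can take $J=\emptyset$ for $b\ge b_1$, $J=\{1\}$ for $b_2\le b\le b_1$, and $J=\{1,2\}$ for $b\le b_2$. ∎

Fix this $\beta$. Let $V_k=V(\mu_k)$ and $\mathcal L_kc=c^--\ell(\tau_k,\mu_k)c^+$. The two components of $\mathcal L_k$ are orthogonal functionals for $|\cdot|_\beta$, with norms

$$n_j\asymp\exp\frac1h\Big(-\frac{\beta_j}2+\max(\beta_j-\lambda_j,0)\Big).$$

Give the target the norm $[y]_k=(\sum|y_j|^2/n_j^2)^{1/2}$. Then $\mathcal L_k$ has norm 1. By (3.1), the determinant of its restriction to $V_k$ has modulus $|F|/(|\mathbf p|_\beta n_1n_2)$. Lemma 3.3 and (3.7) bound the denominator by $C\mathfrak m$. These exponential bounds change only by bounded factors when $\mu$ moves by $O(h^2)$, and in particular when $z_0$ is replaced by $z$. For $\mu_k\to0$ we have proved

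$$[\mathcal L_kc]_k\ge\frac{|F(\tau_k,\mu_k)|}{C\mathfrak m}\,|c|_\beta,\qquad c\in V_k.\tag{3.9}$$

## 4. Transport along the loops

On each edge the coupling can be removed.

**Proposition 4.1.** *In the edge chart of loop $j$ there is $B_j$, holomorphic in $z$, such that $B_j-1$ is small and*

$$B_j(hD_s-\boldsymbol\mu+\mathbf R)\equiv(hD_s-\boldsymbol\mu)B_j\qquad\text{near }[-1,T_j+1].$$

*Proof.* Let $\sigma$ be dual to $s$. For the left symbol $B$, the equation reads

$$(hD_s-(\mu_k-\mu_l))B_{kl}=(B\#\mathbf R)_{kl}.$$

Let $\Omega$ be a thin rhombus with tips $-2$ and $T_j+2$. Let $s_{kl}$ be the left tip if $\operatorname{Im}(\mu_k-\mu_l)\ge0$, and the right tip otherwise. By (2.4), $|e^{i(\mu_k-\mu_l)(s-y)/h}|\le1$ for $y$ on the segment from $s_{kl}$ to $s\in\Omega$.

Fix a small $\varrho>0$ and let $n=[\varrho^2/2h]$. We look for $B=\sum_{m\le n}B^m(s)\sigma^m$, with the norm

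$$\|B\|=\max_{k,l}e^{\theta|k-l|}\sum_m\varrho^m\sup_\Omega|B^m_{kl}|.$$

We have $B\#\mathbf R=\sum B^m(\sigma+hD_s)^m\mathbf R$. For $m\le n$,

$$\binom m\nu\varrho^{m-\nu}\,\nu!\,(h/\varrho)^\nu\le\varrho^m2^{-\nu},$$

so Cauchy's inequalities give $\|B\#\mathbf R\|\le\delta\|B\|$. Let $\pi_n$ be truncation to degree $n$. The equation

$$B_{kl}(s)=\delta_{kl}+\frac ih\int_{s_{kl}}^se^{i(\mu_k-\mu_l)(s-y)/h}\,\pi_n(B\#\mathbf R)_{kl}(y)\,dy$$

is then solved by a Neumann series, and $\|B-1\|\le\delta$. The discarded terms are $O(2^{-n})$ for $|\sigma|\le\varrho/2$, hence negligible. ∎

Define the *amplitudes* $c_k=c_k(u)\in\mathbf C^4$ by

$$c_k^{j,+}=(B_ju)_k(0),\qquad c_k^{j,-}=\ell_j(\tau_k,\mu_k)e^{-i\mu_kT_j/h}(B_ju)_k(T_j).\tag{4.1}$$

Call $u$ *admissible* if it is moderate and $(P_\epsilon-z)u$ is microsupported on the two closed orbits in $\Lambda$ over the midpoints $s=T_j/2$.

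**Proposition 4.2.** *Let $u$ be admissible, and restrict the amplitudes to the indices with $|\mu_l|\le\eta_1$, for a sufficiently small $\eta_1>0$. Then*

$$|c_l|\le e^{(o(1)-|\mu_l|/C)/h}.\tag{4.2}$$

*Near $s=0$ in the arm chart $(j,\pm)$,*

$$u\equiv\sum_lc_l^{j,\pm}\,\mathbf b_l(s)\,e^{i\mu_ls/h},\tag{4.3}$$

*where $\mathbf b_l=\mathbf e_l+O(\delta)$ is holomorphic in a fixed neighborhood of $0$.*

*Proof.* By Propositions 2.2 and 4.1, $v=B_ju$ satisfies $(hD_s-\mu_l)v_l\equiv0$ near $[-1,1]$ and near $[T_j-1,T_j+1]$. For $|\mu_l|>\eta_1$, ellipticity gives $v_l\equiv0$. For the other $l$, integrate towards the center of each interval, from the end for which the exponential decreases. With (2.4) this gives (4.2) for $v_l(0)$ and $v_l(T_j)$. The extra factor in (4.1) is at most $e^{(o(1)+C|\mu_l|^2)/h}$, so (4.2) follows.

Near $0$ we have $v_l\equiv v_l(0)e^{i\mu_ls/h}$. Applying the parametrix of $B_j$ gives (4.3) on the outgoing arm, with $|(\mathbf b_l)_k-\delta_{kl}|\le\delta e^{-\theta|k-l|}$.

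The same argument works near $T_j$. To pass to the incoming chart, apply $\ell_j(\tau_k,hD_s)$ to the $k$-th component. By stationary phase, the $l$-th term acquires the factor $\ell_j(\tau_k,\mu_l)$, and its amplitude keeps the bound just stated. Finally,

$$|\ell_j(\tau_k,\mu_l)/\ell_j(\tau_l,\mu_l)|\le e^{C(\alpha+\eta_1)|k-l|},$$

since $S_j^0$ is real. This is absorbed by $e^{-\theta|k-l|}$. ∎

## 5. The coupled system at the branching point

At the vertex, the differences $\mu_k-\mu_l$ may be arbitrarily close to $ih\mathbf Z$, which obstructs a diagonalization. As in the method of Frobenius, we vary the exponent and integrate around the resonances.

**Proposition 5.1.** *Let $u$ be admissible, let $\mu_k\to0$, and let $\beta'=o(1)$ be arbitrary. Then, up to a negligible term,*

$$|\mathbf p(\mu_k)\wedge c_k|_{\beta'}\le\delta\sup_{|\zeta-\mu_k|\le2h^2}|\mathbf p(\zeta)|_{\beta'}\ \max_l|c_l|_{\beta'}.$$

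*Proof.* Only $O(1/h)$ points of the form $\mu_l+ihm$, $m\in\mathbf Z$, lie within $3h^2$ of $\mu_k$. We can therefore choose a circle $\mathcal C$ centered at $\mu_k$, of radius between $h^2$ and $2h^2$, at distance at least $h^3/C$ from all such points. Let $\zeta\in\mathcal C$.

*A division.* Write $\xi=hD_x$ and put $\|\sum a_{\nu\nu'}x^\nu\xi^{\nu'}\|=\sum|a_{\nu\nu'}|\varrho^{\nu+\nu'}$. Here $\varrho$ is fixed so that the symbol of $\mathbf R$ is small for $|x|,|\xi|<3\varrho$, and $r$ was chosen less than $\varrho/8$. Let $n=[\varrho^2/4h]$. Leibniz' formula gives $\|\xi^{\nu'}x^\nu\|\le2^\nu\varrho^{\nu+\nu'}$ for $\nu'\le n$. Hence $\|A\mathbf R\|\le\delta\|A\|$ for a row vector $A$ of degree at most $n$.

Iterate the identity

$$x^{\nu+1}\xi^{\nu'+1}=(I-\zeta)x^\nu\xi^{\nu'}+\big(\zeta+ih(\nu+\tfrac12)\big)x^\nu\xi^{\nu'},$$

whose last coefficient has modulus at most $\varrho^2/2$. It follows that every polynomial $G$ of degree at most $n$ can be written

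$$G=(I-\zeta)\operatorname{quo}G+\operatorname{rem}G,\qquad\|\operatorname{quo}G\|\le2\varrho^{-2}\|G\|,\quad\|\operatorname{rem}G\|\le\|G\|,$$

where $\operatorname{rem}G$ is a combination of pure powers $x^m$ and $\xi^m$.

Let $A$ be a row vector of such combinations. Then $A(I-\boldsymbol\mu)=(I-\zeta)A+\mathcal DA$, where $\mathcal D$ multiplies $x^m$ and $\xi^m$ in the $l$-th entry by $\zeta+ihm-\mu_l$ and $\zeta-ihm-\mu_l$. By the choice of $\mathcal C$, we have $\|\mathcal D^{-1}\|\le Ch^{-3}$. So the equation

$$\mathcal DA+\operatorname{rem}\pi_n(A\mathbf R)=\mathcal D\mathbf e_k^T=(\zeta-\mu_k)\mathbf e_k^T$$

has a solution $A=\mathbf e_k^T+O(\delta)$. Put $X(\zeta)=A+\operatorname{quo}\pi_n(A\mathbf R)$. The truncation error is $O(2^{-n})$ for $|x|,|\xi|\le\varrho/2$, so there

$$A(I-\boldsymbol\mu+\mathbf R)\equiv(I-\zeta)X(\zeta)+(\zeta-\mu_k)\mathbf e_k^T,\qquad X(\zeta)=\mathbf e_k^T+O(\delta).$$

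Apply this to $u$. The scalar function $U(\zeta)=X(\zeta)u/(\zeta-\mu_k)$ satisfies

$$(I-\zeta)U(\zeta)\equiv-u_k\qquad\text{in }x^2+\xi^2<4r^2.\tag{5.1}$$

*The scalar equation.* After the Bargmann transform, with weight $e^{|y|^2/2h}$, we have $I=\frac i2(y^2-h^2\partial_y^2)$. Solve $(I-\zeta)v=f$ along rays from $y=0$, and compare with the majorants $e^{(|y|+\kappa)^2/2h}$ for arbitrarily small $\kappa>0$. Since $\zeta\to0$, moderate data give moderate solutions and negligible data give negligible ones.

Let $U_0(\zeta)$ be the exact solution of $(I-\zeta)U_0=-u_k$ with zero Cauchy data. It is moderate and holomorphic in $\zeta$ inside $\mathcal C$. By (5.1), $U-U_0$ differs negligibly from an exact homogeneous solution. Such a solution is the transform of a tempered one, since both spaces have dimension 2.

Let $\operatorname{ev}v\in\mathbf C^4$ be the vector of values of $v$ at $s=0$ in the four arm charts. We have shown that $\mathbf p(\zeta)\wedge\operatorname{ev}(U-U_0)\equiv0$. Cauchy's theorem eliminates $U_0$:

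$$\frac1{2\pi i}\int_{\mathcal C}\mathbf p(\zeta)\wedge\operatorname{ev}(X(\zeta)u)\,\frac{d\zeta}{\zeta-\mu_k}\equiv0.\tag{5.2}$$

In each arm chart the symbol of $X(\zeta)$ is $\mathbf e_k^T+O(\delta)$. Applying it to (4.3) term by term gives

$$\operatorname{ev}(X(\zeta)u)^{j,\pm}\equiv c_k^{j,\pm}+O(\delta)\max_l|c_l^{j,\pm}|.$$

The error on each arm involves only that arm. It is therefore $O(\delta)\max_l|c_l|_{\beta'}$ in the weighted norm. Inserting this in (5.2) completes the proof. ∎

**Proposition 5.2.** *If $u$ is moderate, $(P_\epsilon-z)u\equiv0$, and all its amplitudes are negligible, then $u\equiv0$.*

*Proof.* Integrate $(hD_s-\mu_l)(B_ju)_l\equiv0$ from $0$ or from $T_j$, according to the sign of $\operatorname{Im}\mu_l$. This gives $u\equiv0$ near $[0,T_j]$ on both edges. By Proposition 2.2, $u$ then has compact microsupport in the disc $x^2+\xi^2<r^2$ of the vertex chart.

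If $u$ is not negligible, pass to a subsequence with $\|u\|\ge e^{-o(1)/h}$. We can represent $u$ by a vector of Schwartz functions on $\mathbf R$ with

$$\|(I-\boldsymbol\mu)u\|\le\delta\|u\|,\qquad\|xu\|+\|hD_xu\|\le C\|u\|.$$

The selfadjoint operator $H=I-\operatorname{Re}\boldsymbol\mu$ then satisfies $\|Hu\|\le\delta\|u\|$. For $t=2\ln(1/h)$ we get $\|e^{-itH/h}u-u\|\le\delta\|u\|$. On the other hand, $e^{-itH/h}$ is the dilation $u\mapsto e^{-t/2}u(e^{-t}x)$ followed by a constant unitary matrix. Hence

$$|(e^{-itH/h}u,u)|\le e^{-t/2}\|u\|_{L^\infty}\|u\|_{L^1}\le Ch^{1/2}\|u\|^2,$$

a contradiction. ∎

## 6. The global Grushin problem

Define $\mathcal Z'$ by (1.3) with $F$ replaced by $\cosh(\pi\mu/h)$.

**Proposition 6.1.** *Assume (2.1). Let $D$ be a disc centered at $z_0$, of radius at most $d$, whose boundary is at distance at least $h^5d$ from $\mathcal Z\cup\mathcal Z'$. Then eventually $D$ contains as many eigenvalues of $P_\epsilon$ as points of $\mathcal Z$.*

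*Proof.* Choose $\eta_0\to0$ with $\eta_0\gg\alpha+|\beta|+|a_0|$, and put $\mathcal K_0=\{k:|\operatorname{Im}\mu_k(z_0)|\le\eta_0\}$. By Lemma 3.1, only these indices contribute to $\mathcal Z\cap D$.

For $k\in\mathcal K_0$, let $\Pi_kc=c^-$ if $\operatorname{Im}\mu_k(z_0)\ge0$, and $\Pi_kc=c^+$ otherwise. By (3.3), $\Pi_k:V_k\to\mathbf C^2$ has an inverse $\Theta^0_k(z)$ that is holomorphic in $z$ and bounded in the unweighted norm. By (3.1),

$$\det\mathcal L_k\Theta_k^0=F/\gamma_+\quad\text{or}\quad F/(ir^{4i\mu_k/h}\gamma_-),\tag{6.1}$$

respectively, and the denominator has no zeros in $\overline D$. We omit the index $k$ for direct sums over $\mathcal K_0$.

Put $R_+u=(\Pi_kc_k(u))_{k\in\mathcal K_0}$. For $u_-=(u_{-,k}^j)$, define $R_-u_-$ in the $j$-th edge chart by

$$i\epsilon\,\mathbf EB_j^{-1}\sum_{k\in\mathcal K_0}\frac{ih\,u^j_{-,k}}{\ell_j(\tau_k,\mu_k)}\,\frac{e^{-(s-T_j/2)^2/4h}}{\sqrt{4\pi h}}\,e^{i\mu_ks/h}\,\mathbf e_k.$$

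This is microsupported on the closed orbit over $s=T_j/2$, and we extend it microlocally by zero to $M$. With fixed realizations of the microlocal operators, $R_\pm$ are holomorphic in $z$ and have moderate norms. The operator

$$\mathcal P(z)=\begin{pmatrix}P_\epsilon-z&R_-\\R_+&0\end{pmatrix}$$

is Fredholm of index 0.

*The amplitudes of a solution.* Let $(u,u_-)$ be moderate, with $(P_\epsilon-z)u+R_-u_-\equiv0$. Then $u$ is admissible. Integration along the edges gives, for $\mu_k\to0$,

$$\mathcal L_kc_k\equiv u_{-,k},\tag{6.2}$$

where $u_{-,k}=0$ outside $\mathcal K_0$. For $0\le\vartheta\le1$, put $\|c\|_\vartheta=\max_k|c_k|_{\vartheta\beta}$. Suppose that $\|c\|_0\ge e^{-o(1)/h}$, and that either $\vartheta=0$ or $z\in\partial D$. We claim that the maximum is attained in $\mathcal K_0$, and that

$$\operatorname{dist}_{\vartheta\beta}(c_k,V_k)\le\delta\|c\|_\vartheta\qquad(k\in\mathcal K_0).\tag{6.3}$$

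In both cases, (3.7) and its reverse show that the supremum in Proposition 5.1 is at most $C(h^5d)^{-1}|\mathbf p(\mu_k)|_{\vartheta\beta}$. By (3.2), the estimate (6.3) follows for every $k$ with $\mu_k\to0$. By (4.2), this includes a maximizing index.

Suppose that such an index lies outside $\mathcal K_0$. If $\operatorname{Im}\mu_k>0$, then (3.8) and the choice of $\eta_0$ show that $\mathcal S$ and $\ell$ have weighted norms $o(1)$. If $\operatorname{Im}\mu_k<0$, their inverses do. Either way, (6.2) and (6.3) give $|c_k|_{\vartheta\beta}=o(1)\|c\|_\vartheta$, which is absurd. This proves the claim. For $\vartheta=0$ it yields

$$\|c\|_0\le C\max_{k\in\mathcal K_0}|\Pi_kc_k|.\tag{6.4}$$

*Well-posedness.* The operator $\mathcal P(z)$ has a moderate inverse on $\overline D$. If not, some subsequence would have unit vectors with $\mathcal P(z)(u,u_-)\equiv0$. Their amplitudes are negligible, since otherwise (6.4) would fail along a further subsequence. Then $u_-\equiv0$ by (6.2), and $u\equiv0$ by Proposition 5.2, a contradiction.

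Write the solution of $\mathcal P(z)(u,u_-)=(0,v_+)$ as $u_-=E_{-+}(z)v_+$, and put $\Theta(z)v_+=(c_k(u))_{k\in\mathcal K_0}$. Then $\Pi\Theta=1$ and $E_{-+}\equiv\mathcal L\Theta$. The number of eigenvalues in $D$ is the winding number of $\det E_{-+}$ on $\partial D$; see [SZ].

*The winding number.* For $z\in\partial D$, let $\mathcal O_\vartheta(z)$ be the direct sum of the projections onto the $V_k$ that are orthogonal for $|\cdot|_{\vartheta\beta}$. Write

$$\mathcal O_\vartheta\Theta=\Theta^0A_\vartheta.$$

By (6.3), $\mathcal O_\vartheta\Theta$ is injective. So $A_\vartheta(z)$ is a continuous family of invertible matrices on $[0,1]\times\partial D$. By (6.3) and (6.4), $A_0=1+O(\delta)$. Hence $\det A_1$ has winding number 0.

Use the norm $[y]=\max_k[y_k]_k$. By (6.3), (3.9) and Lemma 3.2, on $\partial D$ we have

$$[E_{-+}v_+-\mathcal L\mathcal O_1\Theta v_+]\le\delta\|\Theta v_+\|_1,\qquad[\mathcal L\mathcal O_1\Theta v_+]\ge(hd)^{C}\|\Theta v_+\|_1.$$

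The segment from $E_{-+}$ to $\mathcal L\mathcal O_1\Theta=\mathcal L\Theta^0A_1$ therefore consists of invertible matrices. So $\det E_{-+}$ has the same winding number as $\det\mathcal L\Theta^0$. By (6.1), this is the number of points of $\mathcal Z$ in $D$. ∎

*Proof of Theorem 1.1.* There is a large $C$ such that the conclusion of Proposition 6.1 holds whenever

$$\alpha\le1/C,\quad\epsilon\ln(1/h)\le1/C,\quad z_0\in\mathcal R_{C/2},\quad d=e^{-1/(\sqrt C(\epsilon+h))}.$$

Indeed, counterexamples with $C\to\infty$ would satisfy (2.1).

By Lemma 3.2, $\mathcal Z\cup\mathcal Z'$ has at most $h^{-4}$ points. Surround each by a closed disc of radius $2h^5d$. Whenever two discs meet, replace them by one containing both, of radius at most the sum of theirs. We end with disjoint discs of radii at most $2hd$. Each one that meets $\mathcal R_C$ contains equally many eigenvalues and points of $\mathcal Z$, and we match them. A point $z_0\in\mathcal R_C$ outside these discs is not an eigenvalue, by Proposition 6.1 for the disc of radius $h^5d$ about $z_0$. ∎

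## 7. An example beyond the logarithmic range

We prove Theorem 1.2. Here $g(\tau)=\tau$, all orbits in $p^{-1}(0)$ have minimal period $2\pi$, and $\langle q\rangle=q$. The orbit space is the sphere $|y|=1$, on which $q=y_1^2+y_3-1$. This function has a minimum with value $-2$, a non-degenerate saddle at $(0,0,1)$ with value $0$, and two maxima with value $1/4$. So (H1)–(H4) hold, and the negative levels are connected. Small negative levels correspond to $\mu<0$.

Let $\mu(\tau,w)$ solve $K(\tau,\mu)=w$. By (3.6), the rule on these levels involves the action

$$\widetilde{\mathcal J}(\tau,w)=\frac1{2\pi}\big(S_1+S_2-2\mu\ln(-\mu)+2\mu\big).$$

Write $J_0$ for the same expression built from $K^0,S_j^0$. It is the second action variable of the real tori $\{p=\tau,\ q=w\}$ [HS3, Section 10].

Fix $w_0<0$, small depending on $C_0$. For a function continued along the circle $|w|=|w_0|$, put

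$$\Delta J=J(w_0e^{2\pi i})-2J(w_0)+J(w_0e^{-2\pi i}).$$

Each turn adds $-2i\mu$ to $\widetilde{\mathcal J}$, so $\Delta\widetilde{\mathcal J}=0$. We shall see that the true action does not have this property.

*Complex tori.* Let $\tau$ be near $0$, and let $\ln(-w)$ vary near the segment $\ln(-w_0)+i[-2\pi,2\pi]$. We have

$$2\pi H_{J_0}=\partial_\tau(S_1^0+S_2^0)H_p+\mathcal TH_\mu,\qquad\mathcal T=\partial_\mu(S_1^0+S_2^0)-2\ln(-\mu).$$

As $w_0\to0$, the first coefficient is almost real and $\arg\mathcal T\to0$. Follow an orbit of $H_{J_0}$ starting near a real point of loop 1. It stays close to the real loop until it enters $|x|,|\xi|\le r$, where $H_\mu=x\partial_x-\xi\partial_\xi$. Since $e^{\mathcal T/2}$ is an almost positive multiple of $-1/\mu$, it leaves close to $x=-r$. It then follows loop 2 and returns in the same way.

The orbit thus stays in the tube where our symbols are holomorphic. The flows of $H_p$ and $H_{J_0}$, applied to a Lagrangian section through the starting point, continue the action-angle variables $(\theta_1,\theta_2,\tau,J)$ to all these values of $\ln(-w)$. Moreover $\operatorname{Re}q_J\ne0$, where $q_J=\partial_Jq$.

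Put $\mathbf I=(\tau,J)$, $H_0=\tau+i\epsilon q(\mathbf I)$ and $\omega=\nabla H_0$. Then $|\omega\cdot n|\ge\epsilon|n|/C$ for $n\in\mathbf Z^2$. Write $x_1=f(\theta,\mathbf I)=\sum f_n(\mathbf I)e^{in\cdot\theta}$, where only $n_1=\pm1$ occurs. Following [MS, Sj2], we look for a periodic $\varphi$ and a constant $Z$ with

$$H_0(\mathbf I+\nabla\varphi)+af(\theta,\mathbf I+\nabla\varphi)=Z.\tag{7.1}$$

On absolutely convergent Fourier series of mean zero, $\nabla(\omega\cdot\nabla)^{-1}$ has norm $O(1/\epsilon)$. The nonlinear part of $H_0$ carries a factor $\epsilon$. For complex $|a|\le\epsilon/C$, the contraction principle therefore gives a unique $\nabla\varphi$ in a small fixed ball, and

$$Z=\tau+i\epsilon W(\tau,J),\qquad W=q+O(a/\epsilon),$$

holomorphically in $\mathbf I$ and $a$. Let $J=\mathcal J(\tau,w)$ solve $W=w$. It is holomorphic and bounded in $(\tau,\ln(-w),a)$, uniformly in $\epsilon$.

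*The second order term.* Expanding (7.1) gives

$$Z=H_0-\frac{a^2}2\sum_nn\cdot\partial_{\mathbf I}\frac{f_nf_{-n}}{\omega\cdot n}+\cdots.$$

Put $\kappa=1/\epsilon$, $D_m=\partial_\tau+m\partial_J$ and $u_m=f_{(1,m)}f_{(-1,-m)}$. The coefficient of $a^2$ in $\mathcal J$ is

$$\mathcal J_2=\frac{\kappa^2}{iq_J}\sum_{m\in\mathbf Z}D_m\Big(\frac{u_m}{\kappa+iD_mq}\Big).\tag{7.2}$$

The $u_m$ decay exponentially, so this is meromorphic in $\kappa\in\mathbf C$. We claim that $\Delta\mathcal J_2(0,\cdot)$ is not identically zero in $\kappa$.

At $w_0e^{\pm2\pi i}$ the number $q_J$ is not real. Each of these two determinations of (7.2) therefore has at most one purely imaginary pole. At $w_0$ all the poles are imaginary, and it suffices to find three of them. There is a double pole for each $m$ with $u_m\,D_mq\,D_m^2q\ne0$. Since $q_J\neq0$ and $q_{JJ}\ne0$ for small $w_0$, the last two factors exclude at most three values of $m$.

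On the real torus, $u_m=|f_{(1,m)}|^2$, and the $f_{(1,m)}$ are the Fourier coefficients of $\bar z_1/2$. The function $|z_1|^2-2=y_3-1$ vanishes at the saddle and takes the value $-1$ on each loop. As $w_0\to0$, its $L^2(d\theta)$ norm tends to $0$, while its maximum modulus tends to $1$. This is impossible for trigonometric polynomials with a bounded number of terms. So at least six $u_m$ are non-zero when $w_0$ is small, and the claim follows.

Multiply $\Delta\mathcal J_2$ by the three determinations of $\sin^2(\pi(i\kappa-q_\tau)/q_J)$. The result is a non-zero entire function of exponential type. We now use Cartan's lower bound [Le, Chapter I] in the following form. If $\psi$ is holomorphic with $|\psi|\le e^\Xi$ on $|\zeta|\le20$, and $\max_{|\zeta|\le1}|\psi|\ge e^{-\Xi}$, then $|\psi|\ge e^{-C(\rho)\Xi}$ on the unit disc, outside discs of total radius $\rho$.

Applied on large discs, this gives $B$ and a sequence $\epsilon_n\to0^+$ with $|\Delta\mathcal J_2|\ge e^{-B/\epsilon_n}$ at $\kappa=1/\epsilon_n$. Next take $a=\lambda\epsilon_n^2$, and apply it to $\Delta\mathcal J$ as a function of $\lambda$, using Cauchy's inequality for the coefficient of $\lambda^2$. We obtain

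$$|\Delta\mathcal J(0,\cdot)|\ge e^{-B'/\epsilon_n},\qquad B'=B'(\rho),\tag{7.3}$$

for $\lambda\in[0,1]$ outside a set of measure at most $2\rho$. By Fatou's lemma, the $\lambda$ that are exceptional for all large $n$ also have measure at most $2\rho$. Let $\rho\to0$. For almost every $\lambda$, (7.3) holds with some $B'$ along a subsequence, to which we now restrict. Only countably many $w_0$ need be considered.

*Comparison with the eigenvalues.* We use Sjöstrand's theorem at the regular level $w_0$ [Sj2, Sections 2–4]. For $h^{1/3}\le\epsilon\le\epsilon_0$, it gives the eigenvalues near this level, modulo $O(h^\infty)$, as the values of a symbol $Z_h\sim Z+hZ^1+\cdots$ on a translate of $h\mathbf Z^2$. The lattice points range over a fixed square about $(0,J_0(0,w_0))$. The leading term comes from a solution of (7.1) with $\nabla\varphi=O(\epsilon)$, so it is our $Z$. The lower order coefficients and their derivatives grow at most polynomially in $1/\epsilon$. For $h\le e^{-A/\epsilon}$ we thus have $Z_h=Z+O(h^{2/3})$ in $C^1$.

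Suppose that each of these eigenvalues lies within $\epsilon h/A$ of $\mathcal Z$. Let $\widetilde W(\tau,\cdot)$ be the inverse of $\widetilde{\mathcal J}(\tau,\cdot)$, and put $\widetilde Z=\tau+i\epsilon\widetilde W$. By Lemma 3.1 and (3.6), for every lattice point $\mathbf I$ there is $\widetilde{\mathbf I}$, in another translate of $h\mathbf Z^2$, with

$$Z_h(\mathbf I)=\widetilde Z(\widetilde{\mathbf I})+O(\epsilon h/A).$$

In the coordinates $(\operatorname{Re}z,\operatorname{Im}z/\epsilon)$, both maps are $O(\epsilon)$-close in $C^1$ to the diffeomorphism $\mathbf I\mapsto(\tau,q(\mathbf I))$. Between neighboring lattice points, $\widetilde{\mathbf I}-\mathbf I$ therefore changes by $O(\epsilon h+h/A)$. This is less than $h$ for $A$ large and $\epsilon$ small. Hence $\widetilde{\mathbf I}-\mathbf I$ is a constant $(c_1,c_2)=O(\epsilon)$.

It follows that $Z(\tau,J)=\widetilde Z(\tau+c_1,J+c_2)+O(h^{2/3})$ on the square. Taking real parts gives $c_1=O(\epsilon^2)$. Thus

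$$\mathcal J(0,w)+c_2-\widetilde{\mathcal J}(c_1,w+ic_1/\epsilon)=O(h^{1/2})$$

on the arc $w=W(0,J)$, $J$ real, whose diameter is bounded below. The left side is bounded and holomorphic on our fixed domain for $\ln(-w)$. By the two-constants theorem, it is $O(h^{\vartheta})$ at the three points in the definition of $\Delta$, for a fixed $\vartheta>0$. Since $\Delta$ annihilates the last two terms,

$$|\Delta\mathcal J(0,\cdot)|\le Ce^{-A\vartheta/\epsilon}.$$

For $A>B'/\vartheta$ and $n$ large, this contradicts (7.3). Theorem 1.2 is proved. ∎

*Remark.* We used only that the exterior action is a multiple of $\mu\ln(-\mu)$ plus a holomorphic function, modulo $O(h^2)$. This is part of the statement of [HS3, Theorem 1.1], so the same limit applies to that formulation.

## Appendix A. Proof of Proposition 2.1

We use the classical quantization. Put $\nu_0=A(\epsilon+h)$ with $A$ large, and write $v=\nu_0v_1$, $h=\omega\nu_0$. Keep $v_1$ and $\omega$ fixed, and replace $\nu_0$ by a formal variable $\nu$. Multiply series $a=\sum\nu^ja_j$ by the rule

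$$a\#b=\sum_\gamma\frac{(\omega\nu)^{|\gamma|}}{\gamma!}\,\partial^\gamma_{\tau,\xi}a\,D_{t,x}^\gamma b.$$

Let $\Omega$ be a complex domain, invariant under real translations in $t$ and relatively compact in the domain of $v$. For small $T>0$ we use the norm of Boutet de Monvel and Krée,

$$\|a\|=\sup_\Omega\sum_{j,\gamma,\gamma'}\frac{2\cdot4^{-j}j!\,T^{2j+|\gamma|+|\gamma'|}}{(j+|\gamma|)!\,(j+|\gamma'|)!}\,|\partial_{t,x}^\gamma\partial_{\tau,\xi}^{\gamma'}a_j|.$$

It is submultiplicative for $\omega=1$ [BK], and hence for $|\omega|=1$, by rotating $\nu$. The commutator vanishes at $\omega=0$. By the Schwarz lemma in $\omega$, the operator $L_G=\frac i\omega[G,\cdot\,]$ therefore has norm at most $2\|G\|$ for $0<|\omega|\le1$.

The definition also gives $\|\nu\partial_ta\|\le T\|a\|$. Hence

$$\mathcal G=\sum_{j\ge1}\frac{g^{(j)}(\tau)}{j!}(\omega\nu D_t)^{j-1}=g'+O(T)$$

is boundedly invertible, and $L_Gg=-\nu\mathcal G\partial_tG$. For $X$ of mean zero in $t$, put $G=\mathcal G^{-1}\partial_t^{-1}X$. Then

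$$e^{L_G}(g+\nu v_1)=g+\nu\Big(e^{L_G}v_1-\frac{e^{L_G}-1}{L_G}X\Big).\tag{A.1}$$

Independence of $t$ amounts to an equation $X=v_1-\langle v_1\rangle+O(\|X\|^2+\|X\|\|v_1\|)$, with a right side analytic in $X$. Since $\|v_1\|\le C\epsilon/\nu_0\le C/A$, it is solved by contraction. The solution satisfies $|G_j|\le C_1^{j+1}j!\,\epsilon/\nu_0$.

Let $N=[1/(6C_1\nu_0)]$. For complex $|\nu|\le3\nu_0$, the symbol $H_\nu=\nu\sum_{j\le N}\nu^jG_j$ is $O(\epsilon)$. The analytic Fourier integral operator $e^{iH_\nu/h}$ conjugates $g+\nu v_1$ to a symbol $\sum h^jp_j(\nu)$. On a smaller domain, the $p_j$ are holomorphic in $\nu$ and satisfy $|p_j|\le C_2^{j+1}j!$, with $C_2$ independent of $A$.

Their Taylor series in $\nu$ are given by the Lie series. After the substitution $h=\omega\nu$, the result agrees with (A.1) to order $N$. So the function

$$\sum_{j\le N}(\omega\nu)^j\big(p_j-\langle p_j\rangle\big)(\nu)$$

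vanishes to order $N$ at $\nu=0$. For $A$ large it is bounded on $|\nu|\le3\nu_0$, and hence it is $O(3^{-N})$ at $\nu_0$. The terms with $N<j\le1/(2C_2h)$ in a realization contribute $O(2^{-N})$. The $t$-dependent part $R$ is therefore $O(e^{-c/(\epsilon+h)})$.

Finally, the conjugated symbol is $g+v+\frac ih[H_{\nu_0},g]+O(\epsilon^2)$, and the commutator has mean zero. Its average is thus $g+i\epsilon(\langle q\rangle+O(\alpha))$. ∎

## References

[BK] L. Boutet de Monvel, P. Krée, *Pseudo-differential operators and Gevrey classes*, Ann. Inst. Fourier 17 (1967), 295–323.

[CP] Y. Colin de Verdière, B. Parisse, *Singular Bohr–Sommerfeld rules*, Comm. Math. Phys. 205 (1999), 459–500.

[DL] A. Deleporte, Y. Le Floch, *Regular Bohr–Sommerfeld rules for non-self-adjoint Berezin–Toeplitz operators and complex Lagrangian states*, arXiv:2504.00965.

[HeS] B. Helffer, J. Sjöstrand, *Semiclassical analysis for Harper's equation III*, Mém. Soc. Math. France 39 (1989).

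[HS1] M. Hitrik, J. Sjöstrand, *Non-selfadjoint perturbations of selfadjoint operators in 2 dimensions I*, Ann. Henri Poincaré 5 (2004), 1–73; arXiv:math/0302297.

[HS2] M. Hitrik, J. Sjöstrand, *Non-selfadjoint perturbations of selfadjoint operators in 2 dimensions II. Vanishing averages*, arXiv:math/0312222.

[HS3] M. Hitrik, J. Sjöstrand, *Non-selfadjoint perturbations of selfadjoint operators in 2 dimensions IIIa. One branching point*, Canad. J. Math. 60 (2008), 572–657; arXiv:math/0506244 (whose numbering we follow).

[Le] B. Ya. Levin, *Distribution of zeros of entire functions*, American Mathematical Society, 1980.

[MS] A. Melin, J. Sjöstrand, *Bohr–Sommerfeld quantization condition for non-selfadjoint operators in dimension 2*, Astérisque 284 (2003), 181–244.

[Ne] A. I. Neishtadt, *The separation of motions in systems with rapidly rotating phase*, J. Appl. Math. Mech. 48 (1984), 133–139.

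[Re] N. Réguer, *Eigenvalues of non self-adjoint Toeplitz operators near an elliptic critical value with analytic regularity*, arXiv:2603.15090.

[Ro] O. Rouby, *Bohr–Sommerfeld quantization conditions for non-selfadjoint perturbations of selfadjoint operators in dimension one*, arXiv:1511.06237.

[Sj1] J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque 95 (1982).

[Sj2] J. Sjöstrand, *Perturbations of selfadjoint operators with periodic classical flow*, RIMS Kôkyûroku 1315 (2003); arXiv:math/0303023.

[SZ] J. Sjöstrand, M. Zworski, *Elementary linear algebra for advanced spectral problems*, Ann. Inst. Fourier 57 (2007), 2095–2141.

[To] D. M. Topkis, *Minimizing a submodular function on a lattice*, Operations Research 26 (1978), 305–321.
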